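# Two conjectures of Benson and Greenlees on the singularities of $C^*BG$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group with Sylow $p$-subgroup $S$. Benson and Greenlees conjectured that the bounded derived category of the mod $p$ cochain algebra $C^*BG$ is generated by $C^*BS$, and that the support of its singularity category is the nucleus of $G$. We disprove the first conjecture over every field of positive characteristic. We prove the second for every finite group.

## 1. Introduction

Let $G$ be a finite group, $k$ a field of characteristic $p$, and $S$ a Sylow $p$-subgroup. Write $C^*BG=C^*(BG;k)$. Following Greenlees and Stevenson [GS], let $D^b(C^*BG)$ be the derived category of modules whose cohomology is finitely generated over $H^*BG$. Its quotient by the compact modules is the singularity category $D_{sg}(C^*BG)$.

For cyclic $S$, Benson and Greenlees determined the $A_\infty$ structure of $C^*BG$ [BG1] and used it to describe the singularity category [BG2]. They then proposed two conjectures for arbitrary $G$.

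**Generation conjecture** ([BG3, Conjecture 1.7], attributed there to Greenlees). *$D^b(C^*BG)$ is the thick subcategory generated by $C^*BS$.*

They proved this equivalent to a statement in modular representation theory [BG3, Conjecture 1.2]: every $kG$-module with finitely generated cohomology lies in the thick subcategory of $\mathrm{StMod}(kG)$ generated by the finite-dimensional modules and the modules with no Tate cohomology.

Let $V_G$ be the homogeneous prime spectrum of $H^*BG$. The *nucleus* $Y_G$ [BCR, Be] is the union of the images of $V_E\to V_G$ over the elementary abelian $p$-subgroups $E$, including $E=1$, for which $C_G(E)$ is not $p$-nilpotent. Following Peirce [Pe], the *support* of $D_{sg}(C^*BG)$ is the set of $\mathfrak p\in V_G$ such that $M_{\mathfrak p}$ is not compact over $(C^*BG)_{\mathfrak p}$ for some $M\in D^b(C^*BG)$.

**Nucleus conjecture** (Conjecture 7.5 in the first arXiv version of [BG3]; see [Pe, §4]). *The support of $D_{sg}(C^*BG)$ is $Y_G$.*

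The best previous results known to me are these.

- Both conjectures hold if the centraliser of every element of order $p$ is $p$-nilpotent [BG3].
- Generation holds for $\mathbb Z/3^r\times\Sigma_3$ at $p=3$ and for $\mathbb Z/2\times A_4$ at $p=2$ (Benson and Carlson [BC]).
- The support is contained in the nucleus whenever generation holds [BG3].
- The analogue of the nucleus conjecture holds for compact Lie groups whose Weyl group has order invertible in $k$ [Pe].

We settle both conjectures.

**Theorem A.** *For every prime $p$ there is a finite solvable group $G$, with normal abelian Sylow $p$-subgroup $S$, such that over every field $k$ of characteristic $p$*
$$\operatorname{thick}(C^*BS)\ne D^b(C^*BG).$$

By the implications proved in [BG3], all of Conjectures 1.1–1.7 of that paper are therefore false, including the statement about $kG$-modules above.

**Theorem B.** *For any finite group $G$ and any $\mathfrak p\in V_G$, the following are equivalent.*

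1. *$\mathfrak p\notin Y_G$.*
2. *Every $(C^*BG)_{\mathfrak p}$-module with finitely generated cohomology is compact.*
3. *$(C^*BS)_{\mathfrak p}$ is compact over $(C^*BG)_{\mathfrak p}$.*

*In particular, the support of $D_{sg}(C^*BG)$ is the nucleus.*

The counterexample is an $x$-adic limit of modules that all become isomorphic after inverting a class $x$. It is built from classes of unbounded $x$-torsion in a cobar construction. Unbounded torsion in loop space homology was discovered by Anick [An] and Avramov [Av]. We show that a finitely built module can use such classes at only boundedly many scales. As in [BG1], an internal grading controls the higher products in $C^*BG$.

Sections 2–6 prove Theorem A. Section 7, which is independent of them, proves Theorem B.

Gradings are cohomological and the Koszul sign rule is in force. We use that a quasi-isomorphism between K-projective DG modules is a homotopy equivalence. We also use that restriction along a quasi-isomorphism of DG algebras is a derived equivalence.

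## 2. A bound on the number of scales

Fix integers $0=N_0<N_1<\dots<N_s$ and $\beta_j\ge0$ with
$$N_j-\beta_j\ge N_{j-1}.\tag{2.1}$$
Put
$$O=k[\tau]/(\tau^{N_s}),\qquad J=\bigoplus_{j=1}^s(O/\tau^{N_j})\,\eta_j,\qquad \Gamma=O\oplus J,\qquad J^2=0.$$
Complexes over $\Gamma$ are $\mathbb Z/2$-graded, and $\bar Y$ denotes $Y/JY$.

A *flag of length $L$* (compare [ABI]) is a complex with a filtration $0=Y^0\subset\dots\subset Y^L=Y$ by graded submodules, such that the quotients are finitely generated free and $dY^i\subset Y^{i-1}$.

Let $X=\Gamma^r\oplus\Gamma^r$, with one summand even and the other odd, and with differential
$$d=\sum_j\eta_j\tau^{\beta_j}g_j.\tag{2.2}$$
Here $g_j\in\operatorname{End}(O^r\oplus O^r)$ maps one summand isomorphically onto the other and kills the latter. The direction alternates with $j$.

**Lemma 1.** *Let $Y$ be a flag of length $L$ and rank at most $Cr$, where $C$ is an integer. Suppose there is a chain map $\iota:X\to Y$ such that $\bar X\to\bar Y$ is a split injection of complexes. Then $s\le CL^2+L$.*

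*Proof.* Choose a basis of $Y$ adapted to the filtration. Write $d=\partial+\sum\eta_j\delta_j$ and $\iota=\iota_0+\sum\eta_j\iota_j$. Modulo $\tau^{N_j}$, the operator $\delta_j$ lowers the filtration, anticommutes with $\partial$, and satisfies
$$\delta_j\iota_0+\partial\iota_j=\tau^{\beta_j}\iota_0g_j.$$
Let $C_i=\bar Y/(\bar Y^i+\partial\bar Y)$, and let $\varphi_i:\bar X\to C_i$ be induced by $\iota_0$. Then $\delta_j$ induces a map $C_i/\tau^{N_j}\to C_{i-1}/\tau^{N_j}$ with
$$\delta_j\varphi_i=\tau^{\beta_j}\varphi_{i-1}g_j.\tag{2.3}$$
Moreover $C_L=0$ and $\varphi_0$ is split injective. Decompose $C_0,\dots,C_{L-1}$ into cyclic $O$-modules. There are at most $CLr$ summands in all.

*Claim: if $1\le j\le s-L$, at least $r$ of these summands have length in $[N_j,N_{j+L})$.*

Suppose not. Call these summands *middle*, and the others *short* or *long*. For $v_L$ in the copy of $O^r$ on which $g_{j+L}$ is injective, define $v_{i-1}=g_{j+i}v_i$ for $1\le i\le L$. The middle components of all the $\varphi_i(v_i)$ define a map from $O^r$ to a module with fewer than $r$ generators. Its image also has fewer than $r$ generators, so its kernel contains some $v_L\notin\tau O^r$. Fix this $v_L$, and note that $v_0\notin\tau\bar X$.

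Put $a=N_j-1$. We show by descending induction that
$$\tau^a\varphi_i(v_i)\in\tau^{N_{j+i}}C_i.$$
This is trivial for $i=L$. If it holds for $i$, then (2.3) gives
$$\tau^{a+\beta_{j+i}}\varphi_{i-1}(v_{i-1})\in\tau^{N_{j+i}}C_{i-1}.$$
The short summands are killed by $\tau^a$, and the middle components are zero. A long summand has length at least $N_{j+i}$, so there the component of $\tau^a\varphi_{i-1}(v_{i-1})$ is divisible by $\tau^{N_{j+i}-\beta_{j+i}}$. Now (2.1) completes the step.

For $i=0$ we obtain $\tau^{N_j-1}v_0\in\tau^{N_j}\bar X$. This contradiction proves the claim.

If $s>CL^2+L$, the claim applies to $CL+1$ disjoint intervals. That gives more than $CLr$ summands, which is impossible. ∎

## 3. The group and its cochains

Choose an odd prime $\ell\ne p$, and put $m=\ell^2$. We may assume that $k$ contains a primitive $m$th root of unity $\omega$. Indeed, generation over $k$ implies generation over a finite separable extension $k'$, since a module $M$ defined over $k'$ is a summand of $k'\otimes_kM$. Put $\zeta=\omega^\ell$.

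Take a basis consisting of $t_*$ and $t_{i,h}$, for $i\in\mathbb Z/\ell$ and $0\le h\le\ell$. The group
$$T_0=\Big\{(n_i)\in(\mathbb Z/\ell)^\ell:\ \sum n_i=0\Big\}$$
acts by fixing $t_*$ and multiplying $t_{i,h}$ by $\zeta^{n_i}$. Define
$$\gamma t_*=\omega t_*,\qquad \gamma t_{i,h}=t_{i+1,h},\qquad T=T_0\rtimes\langle\gamma\rangle.$$
Thus $T$ is an $\ell$-group.

Choose a power $q$ of $p$ with $q\equiv1\pmod m$ and $q>\ell(\ell-1)(\ell^2+\ell+1)$. The same formulas, with $e^{2\pi i/m}$ in place of $\omega$, define an action of $T$ on a free module over $\mathbb Z[e^{2\pi i/m}]/(q)$. Let $V$ be its Pontryagin dual. This is a product of fewer than $q$ copies of $\mathbb Z/q$. Set
$$G=\mathbb Z/p\times(V\rtimes T),\qquad S=\mathbb Z/p\times V.$$
The space $H^1(V,k)$ is the sum of the Galois conjugates of our representation. It therefore has a basis permuted by $T$ up to scalars, containing $t_*$ and the $t_{i,h}$.

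### A model

Let $D=k[x]\langle e_1,e_2,\dots\rangle$, with $x$ central of degree $2$, each $e_n$ of degree $1$, and
$$dx=0,\qquad de_n=\delta_{n,q}\,x-\sum_{i+j=n}e_ie_j.$$
Give $e_n$ *weight* $n$ and $x$ weight $q$.

The quotient $D/xD$ is the cobar complex computing $\operatorname{Ext}_{k[U]}(k,k)$, so its cohomology has basis $1,e_1$ (compare [BG2, §2]). Both classes lift to $D$. Hence $k[x]\oplus k[x]e_1\to D$ is a homotopy equivalence over $k[x]$.

The subalgebra $k\langle e_1,\dots,e_{q-1}\rangle$ is the cobar complex of $k[U]/(U^q)$, whose cohomology has dimension one in each degree. It contains the cocycle $\sum_{i+j=q}e_ie_j$, which is cohomologous to $x$ in $D$. Its inclusion in $D$ is therefore a quasi-isomorphism.

A $T$-stable complement to $\operatorname{rad}^2kV$ in $\operatorname{rad}kV$ identifies $kV$ with a tensor product of algebras $k[U]/(U^q)$, one for each basis vector of $H^1(V,k)$. The dual of the shuffle map then gives a $T$-equivariant quasi-isomorphism of DG algebras from the normalised cochains $C^*BV$ to the corresponding tensor product of copies of $D$. Here $T$ permutes the factors, and a scalar $c$ acts on the weight $n$ part of a factor by $c^n$.

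Write this tensor product as $D\otimes B$, where the first factor belongs to $t_*$. Put
$$A=(D\otimes B)^T.$$
The algebra $H^*B$ is polynomial on classes of degree $2$ and weight $q$, tensored with an exterior algebra on fewer than $q$ classes of degree $1$ and weight $1$.

Let $D'$ be the analogue of $D$ for $\mathbb Z/p$, and call its central generator $u$. Since $|T|$ is prime to $p$, the restriction $C^*BG\to C^*BS$ is modelled by
$$A\otimes D'\longrightarrow D\otimes B\otimes D'.\tag{3.1}$$

### A small quotient

Let $\Lambda$ be the exterior algebra on the $t_{i,h}$. There is a $T$-equivariant DG algebra map $B\to\Lambda$ that sends the generator $e_1$ of the $(i,h)$ factor to $t_{i,h}$ and kills all other generators.

A monomial in $\Lambda$ is $T_0$-invariant exactly when its degrees in the $\ell$ rows $t_{i,\bullet}$ are all congruent modulo $\ell$. Hence
$$Q=\Lambda^{T_0}/(\text{degree}>2\ell)=k\oplus Q_1\oplus Q_2,$$
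where $Q_n$ has degree $n\ell$. We obtain a map
$$A\longrightarrow\bar A:=(D\otimes Q)^{\langle\gamma\rangle}.$$

Let $a_i,b_i,c_i\in Q_1$ be obtained from $t_{i,0}t_{i,1}\cdots t_{i,\ell}$ by omitting $t_{i,1},t_{i,2},t_{i,3}$ respectively. Let $\xi=\prod_it_{i,0}\in Q_1$. Since $\ell\ge3$ is odd, the following hold for $f,f'\in\{a,b,c\}$.

- **(Q1)** $\gamma f_i=f_{i+1}$ and $\gamma\xi=\xi$.
- **(Q2)** $\xi^2=\xi f_i=f_if'_i=0$.
- **(Q3)** If $i\ne i'$, then $f_if'_{i'}\ne0$, and the only monomials of $Q_1$ dividing it are $f_i$ and $f'_{i'}$.

For a monomial $f$, write $f^\vee$ for its coefficient functional. Put
$$\lambda=\sum_i\zeta^ia_i^\vee,\qquad \nu=m-\ell-1,$$
and extend $\lambda$ linearly to $D\otimes Q\to D$. It is a derivation over the augmentation of $Q$, so the preimage of a two-sided DG ideal of $D$ is a DG subalgebra. Define
$$R=\{f\in k[x]\otimes Q:\lambda(f)\in x^\nu k[x]\}=k[x]\oplus R_1\oplus R_2,\qquad R^\circ=(k[x]\otimes Q)^{\langle\gamma\rangle}.$$
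The algebra $R$ is finite free over $k[x]$, and $R^\circ\subset\bar A$.

**Lemma 2.** *We have $R^\circ\subset R$. For every DG $R[u]$-module $M'$ there is a DG $\bar A[u]$-module $M$ with $M\simeq M'\oplus M'[-1]$ over $R^\circ[u]$.*

*Proof.* Since $\lambda\gamma=\zeta\gamma\lambda$, the image $\lambda(\bar A)$ is the sum of the weight spaces of $D$ with weight congruent to $-\ell$ modulo $m$. The cohomology of $D$ lies in the weights $nq$ and $nq+1$. As $q\equiv1\pmod m$, such a weight is congruent to $-\ell$ only if $n\ge\nu$. In particular $R^\circ\subset R$.

Let $I\subset D$ be the ideal of elements of weight at least $\nu q$. Consider the inclusions
$$\bar A\ \supset\ \bar A\cap\lambda^{-1}(I)\ \subset\ \lambda^{-1}(I)\ \supset\ \lambda^{-1}(x^\nu D)=D\otimes_{k[x]}R.$$
The first is a quasi-isomorphism by the preceding paragraph. The last is one because $x^\nu D\subset I$ is one. All four algebras contain $R^\circ$.

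Adjoin $u$ and transport $D\otimes_{k[x]}M'$ from right to left, using the two derived equivalences and restriction. This does not change its restriction to $R^\circ[u]$, which is equivalent to $M'\oplus M'[-1]$. ∎

## 4. The module

Let $\mathrm{Bar}$ be the reduced bar construction of $R$ over $k[x]$, with the conventions of [LV, Chapter 2]. Let $\Omega$ be the DG algebra of cochains $\mathrm{Bar}\to k[x]$ supported in finitely many bar lengths. It is the tensor algebra on shifts of $R_1^\vee$ and $R_2^\vee$.

Call a word *linear* if all its letters lie in $R_1^\vee$. Linear words are cocycles of even degree. The differential of $\varphi\in R_2^\vee$ is, up to sign, the bilinear form $(f,f')\mapsto\varphi(ff')$ on $R_1$.

The functionals $a_i^\vee,b_i^\vee,c_i^\vee,\xi^\vee$ and
$$\alpha=x^{-\nu}\lambda$$
all belong to $R_1^\vee$, and have degree at most $-2$ in $\Omega$. Set
$$w(n)=[\operatorname{ad}(\alpha)^nb_0^\vee,\ c_1^\vee].$$

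**Lemma 3.** *The element $x^{\nu n}w(n)$ is the differential of a combination of nonlinear words.*

*Proof.* By (Q3), $d(f_if'_{i'})^\vee=\pm[f_i^\vee,f'^\vee_{i'}]$ for $i\ne i'$. Modulo the ideal generated by these commutators in the algebra of linear words,
$$x^{\nu n}w(n)=[\operatorname{ad}(\lambda)^nb_0^\vee,c_1^\vee]\equiv[\operatorname{ad}(a_0^\vee)^nb_0^\vee,c_1^\vee]\equiv0.\qquad∎$$

Put $n_j=(8m)^j$. Partition the positive integers into consecutive intervals $I_1,I_2,\dots$ with $|I_s|=s$, and put
$$r_s=1+\sum_{j\in I_s}2(n_j+1).$$
For $j\in I_s$ define
$$w_j=\sum_{i=0}^{r_s-1}(\xi^\vee)^i\,w(n_j)\,(\xi^\vee)^{r_s-i}.$$
By Lemma 3, $x^{\nu n_j}w_j=dh_j$ for a homogeneous combination $h_j$ of nonlinear words.

Let $P=k\oplus k[-1]$. Let $\epsilon_j\in\operatorname{End}(P)$ be one off-diagonal matrix unit for odd $j$, and the other for even $j$. Since $|w_j|$ is even and at most $-2r_s$, there is a unique $k_j\ge0$ for which
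$$z_j=u^{k_j}x^{n_j/2}\,w_j\,\epsilon_j$$
has degree $1$. In $\Omega[x^{-1},u]\otimes\operatorname{End}(P)$ put
$$\Phi_j=1+u^{k_j}x^{n_j/2-\nu n_j}h_j\epsilon_j,\qquad \Psi_j=\Phi_j\cdots\Phi_1,\qquad\Psi_0=1.$$
Because $\epsilon_j^2=0$, we have $\Phi_j^{-1}=2-\Phi_j$ and $\Phi_j^{-1}d\Phi_j=z_j$. Hence
$$\Psi_n^{-1}d\Psi_n=\sum_{j\le n}\Psi_{j-1}^{-1}z_j\Psi_{j-1}.\tag{4.1}$$

No negative power of $x$ occurs in the $j$th term, since $n_j/2\ge2\nu(n_1+\dots+n_{j-1})$. All words in that term have length at least $n_j$. So (4.1) converges to a cochain
$$z:\mathrm{Bar}\to\operatorname{End}(P)[x,u].$$
Each $\Psi_n^{-1}d\Psi_n$ satisfies the Maurer–Cartan equation, so $dz+z^2=0$. The linear part of $z$ is $\sum_jz_j$.

Let $M'$ be the twisted tensor product
$$M'=R\otimes_{k[x]}\mathrm{Bar}\otimes_kP[u].$$
It is a DG $R[u]$-module. Its differential is the bar differential plus
$$1[f_1|\cdots|f_n]v\ \longmapsto\ -f_1[f_2|\cdots|f_n]v+\sum_{i<n}\pm1[f_1|\cdots|f_i]\,z[f_{i+1}|\cdots|f_n]v.$$
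The Koszul signs $\pm$ are $+$ when all the $f_i$ lie in $R_1$.

The inclusion $P[x,u]\to M'$ is a homotopy equivalence over $k[x,u]$. To see this, filter the quotient by the total number of factors from $R_1\oplus R_2$. Only the term $-f_1[f_2|\cdots|f_n]v$ survives in the associated graded complex, which is free and contractible.

Let $M$ be the $\bar A[u]$-module supplied by Lemma 2, regarded as an $A[u]$-module. Its cohomology is finitely generated over the central subalgebra
$$\Pi=k[x^m,u]\subset A[u].$$
Our counterexample will be $M\otimes_{k[u]}D'$.

## 5. Test functors

Fix $s$, write $r=r_s$, and let $j$ range over $I_s$. Let $\Gamma$ be the ring of Section 2, indexed by $I_s$, with $N_j=2rn_j$. Put
$$\bar x=\tau^r,\qquad\bar y=\bar x^\ell,\qquad\pi=(\zeta-1)\bar y.$$
Thus $\bar x^{2n_j}\eta_j=0$. Map $\Pi\to\Gamma$ by $x^m\mapsto\bar x^m$ and $u\mapsto1$.

Let $Z$ be the free $\Gamma$-module of rank $r$, in even degree, with basis $o$, $v_{j,i}$, $v'_{j,i}$ for $0\le i\le n_j$. Define operators by
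$$\mathbf a\,v_{j,i}=v_{j,i+1},\qquad\mathbf a'v'_{j,i}=v'_{j,i+1},\qquad\mathbf b\,v_{j,i}=\pi^{n_j-i}v'_{j,i},\qquad\mathbf c\,o=\sum_j\eta_jv_{j,0}.$$
Vectors with second index $n_j+1$ are zero, and each operator kills all other basis vectors. Direct calculation gives
$$[\mathbf a,\mathbf a']=[\pi\mathbf a+\mathbf a',\mathbf b]=[\mathbf a',\mathbf c]=[\mathbf b,\mathbf c]=0.\tag{5.1}$$
The last identity uses $\pi^{n_j}\eta_j=0$.

Let $\sigma$ permute the $r$ basis vectors cyclically. The four operators above are strictly triangular for a suitable ordering of the basis. So they and $\tau\sigma$ lie in the nilpotent $\Gamma$-algebra
$$\mathfrak n=\{\text{strictly triangular matrices}\}+(\tau,J)\operatorname{End}(Z).$$

Define polynomials in $Y$ by
$$\Delta_i=\prod_{i'\ne i}(Y-\zeta^{i'}\bar y),\qquad\Delta_{01}=\prod_{i'\ne0,1}(Y-\zeta^{i'}\bar y),$$
$$F_a=\Delta_1\mathbf a+\Delta_{01}\mathbf a',\qquad F_b=\Delta_0\mathbf b,\qquad F_c=\Delta_1\mathbf c.$$
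With $y=x^\ell$, put
$$\mu=\xi\,\tau\sigma+\sum_{i\in\mathbb Z/\ell}\ \sum_{f\in\{a,b,c\}}f_i\,F_f(\zeta^iy).$$
By (Q1), each $\sum_i\zeta^{in}y^nf_i$ is $\gamma$-invariant. Hence $\mu\in R^\circ\otimes_{k[x^m]}\mathfrak n$.

**Lemma 4.** *We have $\mu^2=0$. There is an odd element $\tilde\mu\in A\otimes_{k[x^m]}\mathfrak n$ with $d\tilde\mu+\tilde\mu^2=0$. It maps to $\mu$ under $A\to\bar A$, and to zero under the augmentation $A\to D$.*

*Proof.* Work over $\tilde\Gamma=\Gamma[x]/(x^m-\bar x^m)$. By (Q2), $\mu^2=0$ follows if $F_f(Y)$ commutes with $F_{f'}(\zeta^eY)$ whenever $Y=\zeta^iy$ and $e\ne0$ in $\mathbb Z/\ell$. By (5.1), only the pairs $(b,a)$ and $(c,a)$ need checking.

Since $Y^\ell=\bar y^\ell$, we have $Y\Delta_0=\bar y\Delta_0$ and $Y\Delta_1=\zeta\bar y\Delta_1$. The two commutators are therefore
$$\Delta_0(Y)\,[\mathbf b,F_a(\zeta^e\bar y)]\qquad\text{and}\qquad\Delta_1(Y)\,[\mathbf c,F_a(\zeta^{e+1}\bar y)].$$
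Now $F_a(\zeta^e\bar y)$ is a scalar multiple of $\pi\mathbf a+\mathbf a'$, and $F_a(\zeta^{e+1}\bar y)$ is a scalar multiple of $\mathbf a'$. Both commutators vanish by (5.1).

We construct $\tilde\mu$ in the subalgebra $A^\circ=(k[x]\otimes B)^T$, bigraded by degree and weight *in the factor $B$*. The complex $B$ splits $T$-equivariantly. So $H(A^\circ)$ is free over $k[x^m]$, and $H(A^\circ\otimes\mathfrak n^n)=H(A^\circ)\otimes\mathfrak n^n$.

Replacing each $t_{i,h}$ in $\mu$ by the corresponding $e_1$ gives a cocycle $\mu_1$. We seek $\mu_n\in A^\circ\otimes\mathfrak n^n$ of bidegree $(n(\ell-1)+1,\,n\ell)$ with
$$d\mu_n=-\sum_{0<i<n}\mu_i\mu_{n-i}.$$
Inductively, the right side is a cocycle. For $n=2$ its class is $-\mu^2=0$.

For $n\ge3$ the relevant cohomology of $B$ vanishes. Indeed, a monomial of the required bidegree with $g$ polynomial factors and $h$ exterior factors would satisfy
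$$2g+h=n(\ell-1)+2,\qquad qg+h=n\ell.$$
Then $(q-2)g=n-2$, so $n\ge q$ and $2g\le n-2$. Hence $h\ge n\ge q$, which exceeds the number of exterior generators.

So all the $\mu_n$ exist. The sum $\tilde\mu=\sum\mu_n$ is finite because $\mathfrak n$ is nilpotent. For $n\ge2$ the degree of $\mu_n$ is less than its weight, so $B\to\Lambda$ kills it. All $\mu_n$ have positive weight, so $B\to k$ kills them. ∎

For a DG $A[u]$-module $N$ that is K-projective over $\Pi$, define the $\mathbb Z/2$-graded complex
$$\mathcal F(N)=(N\otimes_\Pi Z,\ d+\tilde\mu).$$
For modules over $R^\circ[u]$, use the same formula with $\mu$.

We need the following perturbation principle.

**(P)** *Let $f:N\to N'$ be a homotopy equivalence over $\Pi$. Alter $f\otimes1$ and the differentials of $N\otimes_\Pi Z$ and $N'\otimes_\Pi Z$ by terms in $\operatorname{Hom}_\Pi(-,-)\otimes\mathfrak n$. If the result is a chain map of complexes, it is a homotopy equivalence.*

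To see this, let $h$ be a contraction of the cone of $f$, and let $d'$ be the differential of the altered cone. Then $d'h+hd'$ is the identity plus a nilpotent operator. It is a null-homotopic automorphism, so the altered cone is contractible.

The algebras $A[u]$, $\bar A[u]$ and $R^\circ[u]$ are K-projective over $\Pi$. The construction $\mathcal F$ preserves homotopies and cones. By (P), it defines exact functors from the derived categories of $A[u]$ and $R^\circ[u]$ to the homotopy category of complexes over $\Gamma$. Lemmas 2 and 4 give
$$\mathcal F(M)\simeq\mathcal F(M')\oplus\mathcal F(M')[-1].\tag{5.2}$$
Regard $D[u]$ as an $A[u]$-module through the augmentation. Then $\tilde\mu$ acts as zero on it, so
$$\mathcal F(D[u])\simeq\text{a free $\Gamma$-module of rank $2mr$ with zero differential}.\tag{5.3}$$

**Lemma 5.** *There is a complex $X$ of the form (2.2), with $s$ scales satisfying (2.1), and a chain map $X\to\mathcal F(M)$ whose reduction modulo $J$ is a split injection of complexes.*

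*Proof.* Write $\mu=\sum_ef_e\otimes\theta_e$, with $f_e\in R_1$ and $\theta_e\in\mathfrak n$. Let $\tilde\rho:\Omega\to\tilde\Gamma\otimes_\Gamma\operatorname{End}(Z)$ be the algebra map that sends $\varphi\in R_1^\vee$ to $\varphi(\mu)$ and kills $R_2^\vee$. It kills all sufficiently long words, so $\tilde\rho(z)$ is defined on putting $u=1$. Let
$$\tilde X=(P[x,u]\otimes_\Pi Z,\ \tilde\rho(z)).$$

Consider the map $\tilde X\to\mathcal F(M')$ given by the finite sum
$$v\otimes v'\longmapsto\sum_{n\ge0}\ \sum_{e_1,\dots,e_n}1[f_{e_1}|\cdots|f_{e_n}]v\otimes\theta_{e_1}\cdots\theta_{e_n}v'.$$
The bar differential vanishes on this sum because $\mu^2=0$. The term removing the first letter cancels the action of $\mu$. The term involving $z$ gives the image of $\tilde\rho(z)(v\otimes v')$. So the map is a chain map, and by (P) it is a homotopy equivalence.

Every word in the linear part of $z$ contains $c_1^\vee$, so $\tilde\rho(z)\equiv0\pmod J$. The element $(x^m-\bar x^m)/(x-\bar x)$ spans an ideal of $\tilde\Gamma$ on which $x$ acts as $\bar x$. This ideal is a free $\Gamma$-summand of rank one. It gives a subcomplex
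$$X=(P\otimes Z,\ \rho(z))\subset\tilde X,$$
where $\rho$ is $\tilde\rho$ specialised at $x=\bar x$. Modulo $J$ the inclusion splits, since both differentials vanish. Compose it with $\tilde X\to\mathcal F(M')\to\mathcal F(M)$ from (5.2). The composite has a homotopy left inverse modulo $J$, and this is a strict left inverse because $\bar X$ has zero differential.

It remains to compute $\rho(z)=\sum_j\rho(z_j)$. For $0\le n<\ell$, the value of $\alpha$ on $\sum_i\zeta^{in}y^na_i$ is $\ell x$ if $n=\ell-1$, and zero otherwise. Writing $\doteq$ for equality up to $k^\times$, we obtain
$$\rho(\alpha)\doteq\bar x\,\mathbf a,\qquad\rho(b_0^\vee)\doteq\bar x^{m-\ell}\mathbf b,\qquad\rho(c_1^\vee)\doteq\bar x^{m-\ell}\mathbf c,\qquad\rho(\xi^\vee)=\tau\sigma.$$
Since $\mathbf{ab}=\mathbf{cb}=0$,
$$\rho(w(n))\doteq\bar x^{\,n+2(m-\ell)}\,\mathbf b\,\mathbf a^n\mathbf c.$$
The operator $\mathbf b\mathbf a^n\mathbf c$ kills every basis vector except $o$, and
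$$\mathbf b\mathbf a^n\mathbf c\,o=\sum_{j\in I_s,\ n_j\ge n}\eta_j\pi^{n_j-n}v'_{j,n}.$$

If $n\le n_j/2$, then $n+\ell(n_j-n)\ge2n_j$, so $\bar x^n$ kills the $j$th term. Therefore $\rho(w(n_j))=0$ for $j\notin I_s$. For $j\in I_s$ it is, up to $k^\times$, a single matrix unit times $\eta_j\bar x^{\,n_j+2(m-\ell)}$.

The sum of the conjugates of a matrix unit by all powers of $\sigma$ is a power of $\sigma$. Since $\tau^r=\bar x$, it follows that
$$\rho(z)=\sum_{j\in I_s}\eta_j\tau^{\beta_j}g_j,\qquad\beta_j=r\big(3n_j/2+2(m-\ell)+1\big),$$
where $g_j\doteq\epsilon_j\otimes(\text{a power of }\sigma)$. This has the form (2.2). Finally,
$$N_j-\beta_j\ge r(4m\,n_{j-1}-2m)\ge2rn_{j-1},$$
which gives (2.1). ∎

## 6. Proof of Theorem A

The $(A\otimes D')$-module $M\otimes_{k[u]}D'$ has cohomology finitely generated over $\Pi$. So by (3.1) it defines an object of $D^b(C^*BG)$. Suppose that it lies in $\operatorname{thick}(C^*BS)$. Restrict to $A[u]$ and use $D'\simeq k[u]\oplus k[u][-1]$. This gives
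$$M\in\operatorname{thick}_{A[u]}(D[u]\otimes B).$$

We first replace this generator by $D[u]$. Choose finitely many homogeneous generators of positive degree for the $T$-invariants in the central polynomial subalgebra of $B$. They are central cocycles of $A$. Let $\operatorname{Kos}$ be the exact functor forming the Koszul complex on them.

These cocycles vanish in $\bar A$, so $M$ is a summand of $\operatorname{Kos}(M)$. On the other hand, $\operatorname{Kos}(B)$ has finite-dimensional cohomology. Its part of sufficiently large weight is an acyclic submodule. The quotient has a finite weight filtration whose factors are finite complexes of trivial $B$-modules. Thus $\operatorname{Kos}(B)\in\operatorname{thick}_B(k)$. Applying $\operatorname{Kos}$ gives
$$M\in\operatorname{thick}_{A[u]}(D[u]).$$

Hence $M$ is a retract of an iterated extension $N$ of $L$ shifts of $D[u]$, for some $L$. The integer $L$ does not depend on $s$.

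For any $s$, apply the functor $\mathcal F$ of Section 5. By (5.3) and successive mapping cones, $\mathcal F(N)$ is homotopy equivalent to a flag $Y$ of length $L$ and rank $2mLr$. The complex $\mathcal F(M)$ is a homotopy retract of $Y$. Lemma 5 therefore gives a chain map $X\to Y$ with a homotopy left inverse modulo $J$. This left inverse is strict because $\bar X$ has zero differential.

Lemma 1 now gives $s\le2mL^3+L$. Since $s$ was arbitrary, this is a contradiction. ∎

## 7. Proof of Theorem B

In this section $G$ is any finite group, and $A=C^*BG$ is regarded as a commutative ring spectrum. Tensor products of modules over ring spectra are derived. We use three known results.

- **Quillen [Qu].** Every prime of $V_G$ comes from an elementary abelian $p$-subgroup.
- **Eilenberg–Moore convergence [Dw].** If $E$ is central in a finite group $C$, then $C^*BE\simeq C^*BC\otimes_{C^*B(C/E)}k$.
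- **Finiteness of loop space homology** ([Le]; see also [Gr, §9]). For a finite group $H$, the algebra $k\otimes_{C^*BH}k\simeq C^*(\Omega BH^\wedge_p)$ has finite-dimensional cohomology only if $H$ is $p$-nilpotent.

The main step compares $G$ with a centraliser, using Quillen's device of letting $G$ act on a flag manifold.

**Lemma 6.** *Let $E\le G$ be an elementary abelian $p$-subgroup and $C=C_G(E)$. There is a class $e\in H^*BC$, restricting on $E$ to a product of first Chern classes of nontrivial characters, such that $B=C^*BC[e^{-1}]$ has these properties:*

*(a) $H^*B$ is flat and countably generated as an $H^*A$-module;*

*(b) for $B$-modules $N$ and $N'$, the module $N\otimes_BN'$ is a natural summand of $N\otimes_AN'$.*

*Proof.* Embed $G$ in $U=U(n)$. Let $\mathbb C^n=\bigoplus W_i$ be the $E$-isotypic decomposition. Put $L=\prod U(W_i)$ and $X=U/L$. Then $G\cap L=C$, and the Leray–Hirsch theorem gives
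$$H_G^*(X)=H^*BG\otimes_{H^*BU}H^*BL.$$

The map of polynomial rings $H^*BU\to H^*BL$ expresses the coefficients of a product of monic polynomials in terms of those of the factors. Its Jacobian determinant is, up to sign, the product of the pairwise resultants. This is the Euler class $e$ of $\bigoplus_{i<j}\operatorname{Hom}(W_i,W_j)$, the tangent representation of $X$. Thus $H^*BL[e^{-1}]$ is étale over $H^*BU$. The restriction of $e$ to $E$ has the stated form.

The orbit of the base point is the finite set $O=G/C\subset X$. Let $\theta\in H_G^*(X)$ be the image of its Thom class in $H_G^*(X,X\setminus O)$. Then $\theta$ restricts to $e$ on $O$. It annihilates $H_G^*(X,O)$, because the product factors through $H_G^*(X,X)=0$. Hence
$$H^*B=H_G^*(X)[\theta^{-1}]=\big(H^*BG\otimes_{H^*BU}H^*BL[e^{-1}]\big)[\theta^{-1}].$$

This proves (a). It also shows that the multiplication $H^*B\otimes_{H^*A}H^*B\to H^*B$ is localisation at an idempotent. By flatness its source is $H^*(B\otimes_AB)$. So $B$ is a direct factor of $B\otimes_AB$, which proves (b). ∎

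**(2) implies (3).** The module $H^*BS$ is finitely generated over $H^*BG$.

**(3) implies (1).** Suppose $\mathfrak p$ comes from an elementary abelian subgroup $E$. We must show that $C=C_G(E)$ is $p$-nilpotent.

We may assume $E\le S$. The module $k[S/E]$ has a finite filtration with trivial quotients, so $C^*BE\in\operatorname{thick}(C^*BS)$. Hence $(C^*BE)_{\mathfrak p}$ is compact over $A_{\mathfrak p}$.

Let $K$ be the localisation of $C^*BE$ at the nilradical of its cohomology. It is an algebra over both $A_{\mathfrak p}$ and $B$, and $H^*K$ is graded Artinian. Thus $K\otimes_AC^*BE$ has cohomology of finite length over $H^*K$. This remains true after inverting $e$ in the second factor. By Lemma 6(b), it is then true of
$$K\otimes_BC^*BE[e^{-1}]\simeq K\otimes_{C^*BC}C^*BE\simeq K\otimes_{C^*B(C/E)}k\simeq K\otimes_k\big(k\otimes_{C^*B(C/E)}k\big).$$
The last equivalence holds because $E\to C/E$ is trivial.

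So $k\otimes_{C^*B(C/E)}k$ has finite-dimensional cohomology, and $C/E$ is $p$-nilpotent. Since $E$ is a central $p$-subgroup, $C$ is $p$-nilpotent too.

**(1) implies (2).** Call a ring spectrum *bounded* if there is an $n$ such that every module is a retract of an $n$-fold extension of free modules. Here a free module is an arbitrary sum of shifts of the ring. A *ghost* is a map that is zero on cohomology. A composite of $n$ ghosts vanishes on such a retract. We proceed in three steps.

*Step 1. Over a bounded ring with Noetherian cohomology, every module $N$ with finitely generated cohomology is compact.*

Choose ghosts $N=N_0\to N_1\to\dots\to N_n$ whose fibres are finitely generated free modules. The composite is zero, so $N$ is a retract of its fibre. That fibre is compact.

*Step 2. If $P$ is a finite $p$-group, then $C^*BP$ and its localisations are bounded.*

The permutation module of $P\times P$ on the cosets of the diagonal has a finite filtration with trivial quotients. So $C^*BP$ is finitely built from $C^*BP\otimes_kC^*BP$ as a bimodule. Tensoring with a module $N$ builds $N$ from the free module $C^*BP\otimes_kN$ in a fixed number of steps. Boundedness passes to localisations.

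*Step 3. If $\mathfrak p\notin Y_G$, then $A_{\mathfrak p}$ is bounded.*

Choose $E$ minimal such that $\mathfrak p$ is the image of some $\mathfrak r\in V_E$. Then $\mathfrak r$ contains no Chern class $c_1(\chi)$ with $\chi\ne1$, since otherwise it would come from $\ker\chi$. So $e|_E\notin\mathfrak r$, and $H^*B$ has a prime over $\mathfrak p$. By Lemma 6(a), $H^*B_{\mathfrak p}$ is faithfully flat over $H^*A_{\mathfrak p}$.

Since $\mathfrak p\notin Y_G$, the group $C$ is $p$-nilpotent. Thus $C^*BC\simeq C^*BP$ for a Sylow subgroup $P$ of $C$, and $B_{\mathfrak p}$ is bounded by Step 2.

We descend boundedness by the method of Mathew [Ma, §3]. Let $I$ be the fibre of $A_{\mathfrak p}\to B_{\mathfrak p}$, and take tensor products over $A_{\mathfrak p}$. The modules $B_{\mathfrak p}$, $I$ and $I\otimes I$ have flat, countably generated cohomology over a graded Noetherian ring. Such cohomology is a sequential colimit of finitely generated free modules, so it has projective dimension at most one. Each of the three modules is therefore a retract of a two-fold extension of free modules.

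By faithful flatness, both maps in $I\otimes I\to I\to A_{\mathfrak p}$ are ghosts, so their composite is zero. Every $A_{\mathfrak p}$-module $N$ is consequently a retract of the cone of $I\otimes I\otimes N\to N$. This cone is an extension of the $B_{\mathfrak p}$-modules $B_{\mathfrak p}\otimes N$ and $B_{\mathfrak p}\otimes I\otimes N$.

These two modules are built in a bounded number of steps from free $B_{\mathfrak p}$-modules. Free $B_{\mathfrak p}$-modules are in turn retracts of two-fold extensions of free $A_{\mathfrak p}$-modules. Hence $A_{\mathfrak p}$ is bounded, and Step 1 gives (2). ∎

**Remark.** By transfer, every $C^*BG$-module $N$ is a retract of $C^*BS\otimes_{C^*BG}N$. Step 2 then shows that $N$ is built in a bounded number of steps from *arbitrary* sums of shifts of $C^*BS$. Theorem A shows that finite generation of cohomology does not allow these sums to be made finite. We do not know whether $D^b(C^*BG)$ always has some other single generator.

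## References

[ABI] L. Avramov, R.-O. Buchweitz, S. Iyengar, *Class and rank of differential modules*, Invent. Math. 169 (2007).

[An] D. Anick, *A loop space whose homology has torsion of all orders*, Pacific J. Math. 123 (1986).

[Av] L. Avramov, *Torsion in loop space homology*, Topology 25 (1986).

[Be] D. Benson, *Cohomology of modules in the principal block of a finite group*, New York J. Math. 1 (1995).

[BC] D. Benson, J. Carlson, *Modules with finitely generated cohomology*, arXiv:2308.09579.

[BCR] D. Benson, J. Carlson, G. Robinson, *On the vanishing of group cohomology*, J. Algebra 131 (1990).

[BG1] D. Benson, J. Greenlees, *Massey products in the homology of the loopspace of a $p$-completed classifying space: finite groups with cyclic Sylow $p$-subgroups*, Proc. Edinb. Math. Soc. 64 (2021).

[BG2] D. Benson, J. Greenlees, *The singularity and cosingularity categories of $C^*BG$ for groups with cyclic Sylow $p$-subgroups*, arXiv:2107.09389.

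[BG3] D. Benson, J. Greenlees, *Modules with finitely generated cohomology, and singularities of $C^*BG$*, J. Pure Appl. Algebra 228 (2024), 107667. Our citations refer to the preprint arXiv:2305.08580.

[Dw] W. Dwyer, *Strong convergence of the Eilenberg–Moore spectral sequence*, Topology 13 (1974).

[Gr] J. Greenlees, *Homotopy invariant commutative algebra over fields*, arXiv:1601.02473.

[GS] J. Greenlees, G. Stevenson, *Morita theory and singularity categories*, Adv. Math. 365 (2020).

[Le] R. Levi, *On finite groups and homotopy theory*, Mem. Amer. Math. Soc., no. 567 (1995).

[LV] J.-L. Loday, B. Vallette, *Algebraic Operads*, Springer, 2012.

[Ma] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

[Pe] T. Peirce, *The nucleus of a compact Lie group, and support of singularity categories*, arXiv:2405.00457.

[Qu] D. Quillen, *The spectrum of an equivariant cohomology ring I, II*, Ann. of Math. 94 (1971).
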